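\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cH}{{\cal H}}\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}\newcommand{\cF}{{\cal F}}
\newcommand{\R}{{\mathbb R}}\newcommand{\Z}{{\mathbb Z}}\newcommand{\C}{{\mathbb C}}

\begin{document}

\title{Nonseparable Second Order Integrable Geodesic Flows\\ on Tori of Dimension Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Riemannian metric on the 2-torus with an additional second order constant of the motion is a Liouville metric, and an old conjecture asserts that all integrable metrics on the 2-torus are of this separable type. We answer the corresponding question in the negative in every dimension $n\ge 3$. We give explicit real analytic deformations of a flat metric that have $n$ commuting second order constants of the motion, and prove that these generate all local constants of the motion of every order. The Hamilton--Jacobi equation does not separate, completely or in blocks, in any coordinates on any open set. Every flat metric on the $n$-torus is a limit of such metrics. We also show that the systems have integrable quantum analogues.
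\end{abstract}

\section{Introduction}

The geodesic flow ${\cH}=\sum g^{jk}(\theta)P_jP_k$ of an $n$-dimensional Riemannian manifold is integrable if it admits $n$ functionally independent symmetries (constants of the motion) that commute under the Poisson bracket
\[
\{f,g\}=\sum_{k=1}^n(\partial_{\theta_k}f\,\partial_{P_k}g-\partial_{P_k}f\,\partial_{\theta_k}g).
\]
It is second order integrable if the symmetries can be chosen quadratic in the momenta $P_k$. The classical source of such systems is separation of variables in the Hamilton--Jacobi equation.

On the 2-torus, second order integrability forces the separable Liouville form $(f(x)+h(y))(dx^2+dy^2)$ \cite{BN,Kol}, and it has long been conjectured that every integrable metric has this form \cite{BKF,CK,Hen}. For $n\ge3$ the natural question is whether every integrable metric on the torus $T^n$ is separable, at least if it is close to a flat metric. The rigidity theorems of \cite{Hen}, which hold in all dimensions, point in that direction. The nonseparable example of \cite{CK} is integrable only on part of phase space.

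Here we show that the answer is no for every $n\ge3$, even for analytic metrics, second order symmetries and arbitrarily small deformations of a flat metric. The metrics have no Killing vectors, and they are not assembled from systems of lower dimension by products or St\"ackel matrices. The complete statement is Theorem~\ref{main}.

As an example take $n=3$, with angles $\theta_1,\theta_2,\theta_3$. Set
\[
p_0=-P_1,\qquad p_1=P_1-P_2,\qquad p_2=P_2-P_3,\qquad p_3=P_3,
\]
and for $j<l$ set
\begin{equation}\label{mjl}
m_{jl}=\frac{2\epsilon^{l-j}\big(\cos(\theta_{j+1}+\dots+\theta_l)-\epsilon^{l-j}\big)}{1-\epsilon^{2(l-j)}}.
\end{equation}
The three functions
\begin{gather*}
\cK_1=P_1^2+p_0(m_{01}p_1+m_{02}p_2+m_{03}p_3),\\
\cK_2=P_2^2+p_0(m_{02}p_2+m_{03}p_3)+p_1(m_{12}p_2+m_{13}p_3),\\
\cK_3=P_3^2+p_3(m_{03}p_0+m_{13}p_1+m_{23}p_2)
\end{gather*}
commute, and $\cH=\cK_1+\cK_2+\cK_3$ is flat at $\epsilon=0$. We will show that for small $\epsilon>0$ every local Killing tensor of $\cH$ is a polynomial in the $\cK_k$, and that at a generic point these three quadratic forms have no common eigenvector. For $n=2$ the same construction gives a Liouville metric, as it must. Two quadratic forms, one of them definite, can always be diagonalized together, whereas three in general cannot.

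\section{Background}\label{back}

We first collect the facts about Killing tensors and separation that we need. By a symmetry we mean a constant of the motion that is polynomial in the momenta, with smooth coefficients on a connected open set. Its homogeneous parts are again symmetries, and correspond to Killing tensors.

The Killing equations of order $d$ prolong to a closed first order system: their solutions are the parallel sections of a linear connection on a vector bundle of finite rank \cite{Wolf}. If the metric is analytic, so is the connection. Local parallel sections are then analytic, and they extend to the universal cover, because the local and restricted holonomy groups coincide \cite[Chapter~II, \S10]{KN}. Thus every symmetry of order $d$ on a ball in an analytic torus $\R^n/2\pi\Z^n$ extends to $\R^n$. The complex valued symmetries of order $d$ on $\R^n$ form a finite-dimensional space $V_d$, on which $\Z^n$ acts by translations.

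We say that $\cH$ is \emph{block separable} if there are local coordinates, divided into $m\ge 2$ nonempty groups $y_1,\dots,y_m$, for which
\begin{equation}\label{block}
\cH_r(y_r,P_{y_r})=\sum_{a=1}^m S_{ra}(y_r)\,\cL_a,\qquad r=1,\dots,m,\qquad \cL_1=\cH .
\end{equation}
Here the $\cH_r$ are quadratic forms in the momenta and the matrix $S$ is invertible. The functions $\cL_a$ defined by \eqref{block} commute \cite{CR}. Products and warped products are special cases, and $m=n$ is the St\"ackel form.

Suppose the Hamilton--Jacobi equation of a positive definite metric separates additively in some coordinates, orthogonal or not. Then on some open set either there is a nonzero Killing vector, or the coordinates are orthogonal and $\cH$ has St\"ackel form \cite{Ben,Eis,KM}. To exclude separation it is therefore enough to exclude local Killing vectors and \eqref{block}.

\section{The generating function}\label{gen}

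Place $n+1$ points $x_j=r_je^{iq_j}$, $j=0,\dots,n$, on concentric circles with distinct radii $r_j>0$. Let $p_j$ be the momentum conjugate to $q_j$, and set $t_j=r_j^2$ and $u_j=p_je^{iq_j}$. The only nonzero brackets among $p_j,u_j,\bar u_j$ are
\begin{equation}\label{sl2}
\{u_j,p_j\}=iu_j,\qquad \{\bar u_j,p_j\}=-i\bar u_j,\qquad \{u_j,\bar u_j\}=2ip_j .
\end{equation}
For real $t$ define
\[
a(t)=\sum_j\frac{p_j}{t-t_j},\qquad b(t)=\sum_j\frac{r_ju_j}{t-t_j},\qquad \Delta(t)=t\,a(t)^2-|b(t)|^2 .
\]
Write $a,b$ for the values at $t$, and $a',b'$ for the values at $s\ne t$. From \eqref{sl2} and partial fractions we have $\{a,a'\}=\{b,b'\}=0$ and
\[
\{b,a'\}=i\,\frac{b'-b}{t-s},\qquad \{b,\bar b'\}=2i\,\frac{sa'-ta}{t-s}.
\]
With $w=i(b'\bar b-b\bar b')/(t-s)$ it follows that
\[
\{|b|^2,a'\}=\{|b'|^2,a\}=w,\qquad \{|b|^2,|b'|^2\}=2(sa'-ta)w ,
\]
and hence
\begin{equation}\label{comm}
\{\Delta(t),\Delta(s)\}=2ta\,w-2sa'w+2(sa'-ta)w=0 .
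\end{equation}

Since $|u_j|^2=p_j^2$, the rational function $\Delta$ has only simple poles. It vanishes at infinity, and its residue at $t_j$ is
\[
p_j^2+\sum_{l\ne j}\frac{2t_j-2\,{\rm Re}\,x_j\bar x_l}{t_j-t_l}\,p_jp_l=p_j\sum_{l=0}^np_l+\cF_j,
\]
where
\begin{equation}\label{F}
\cF_j=p_j\ell_j,\qquad \ell_j=\sum_{l\ne j}M_{jl}\,p_l,\qquad M_{jl}=\frac{|x_j-x_l|^2}{r_j^2-r_l^2}=-M_{lj}.
\end{equation}

All these functions are invariant under a common rotation of the points, so we may reduce at $\sum p_j=0$. The reduced phase space is $T^*T^n$, with canonical coordinates
\[
\theta_k=q_k-q_{k-1},\qquad P_k=p_k+\dots+p_n,\qquad k=1,\dots,n .
\]
Thus $p_j=P_j-P_{j+1}$, with $P_0=P_{n+1}=0$. On the reduced space $\Delta(t)=\sum \cF_j/(t-t_j)$ and $\sum\cF_j=0$. Taking residues in \eqref{comm} we obtain the following.

\begin{theorem}\label{inv}
For any distinct radii, the quadratic forms
\[
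\cK_k=-(\cF_0+\dots+\cF_{k-1})=-\sum_{j<k\le l}M_{jl}\,p_jp_l,\qquad k=1,\dots,n,
\]
commute on $T^*T^n$.
\end{theorem}

Their span always contains a Riemannian Hamiltonian. Indeed $-\Delta(t)=|t|a(t)^2+|b(t)|^2$ for $t<0$, and $a(t)$ vanishes at $n+1$ distinct values of $t$ only if all $p_j=0$.

\section{Review of known results}

Relations \eqref{sl2} are those of $sl(2,\R)$, and $\Delta$ is the generating function of a Gaudin model with a reflection \cite{Gau,Hik}, for spins with vanishing Casimir. The commutativity \eqref{comm} is therefore not new, and we included the computation for completeness. Realizations of Gaudin models on products of projective lines, including real ones, are also well known \cite{EFK,Skl}. Sklyanin \cite{Skl} separates variables in such models by a canonical transformation that mixes positions and momenta. This is consistent with our results, which concern coordinates on the torus itself. What we add is the Riemannian real form with its flat limit, the determination of all its local symmetries, and the proof that it does not separate.

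Second order integrability implies St\"ackel form if the symmetries can be diagonalized simultaneously, see \cite{AM,Eis,Kiy}. Without that assumption there are other systems, such as the Manakov metrics on $SO(n)$ \cite{Man}. One can also lift integrable systems with a magnetic field \cite{DGRW,Zha} to geodesic flows, and these lifts always have a Killing vector. To our knowledge, no nonseparable integrable metric without Killing vectors has been exhibited on a torus.

On the side of rigidity, Henheik \cite{Hen} shows for large classes of conformal deformations of Liouville metrics on $T^n$ that integrability forces the deformation to remain Liouville. Theorem~\ref{main} shows that for $n\ge3$ integrability does not force separability once the deformation may leave the conformal class. Killing tensors of all orders were determined in \cite{HMS} for conformally flat tori whose conformal factor depends on one variable.

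Below we use Poincar\'e's argument that a constant of the motion of a nondegenerate integrable system depends only on the actions, see \cite{Koz}. Killing tensors on universal covers of compact manifolds are also studied in \cite{MN}.

\section{Systems near a flat metric}\label{near}

From now on $n\ge2$ and $r_j=\epsilon^j$. Then $M_{jl}=1-m_{jl}$ for $j<l$, with $m_{jl}$ given by \eqref{mjl}, and
\begin{align}
\cK_k&=P_k^2+\sum_{j<k\le l}m_{jl}\,p_jp_l\label{K}\\
&=P_k^2+2\epsilon\cos\theta_k\,(P_{k-1}-P_k)(P_k-P_{k+1})+O(\epsilon^2).\label{K1}
\end{align}
These functions are analytic in $\epsilon$ for $|\epsilon|<1$. We fix constants $c_k>0$ and set
\begin{equation}\label{H}
\cH=c_1\cK_1+\dots+c_n\cK_n,\qquad \cK=(\cK_1,\dots,\cK_n).
\end{equation}
The words ``for small $\epsilon$'' mean for all $0<\epsilon<\epsilon_0$, where $\epsilon_0$ depends only on $n$ and the $c_k$.

For small $\epsilon$ the form $\cH$ is positive definite, and at each $\theta$ the $\cK_k$ have no common complex zero except $P=0$. Moreover $\det(\partial\cK/\partial P)\neq0$ at $P=(1,\dots,1)$. By analyticity the $\cK_k$ are independent on an open dense set of full measure, so $\cH$ is integrable.

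Let $W=(\frac12,2)^n$. For $h\in W$ and each vector of signs $\sigma\in\{\pm1\}^n$, the implicit function theorem gives a solution
\[
P_k=P^\sigma_k(\theta,h)=\sigma_k\sqrt{h_k}+O(\epsilon)
\]
of $\cK=h$, analytic in $(\theta,h,\epsilon)$. For fixed $\sigma$ the graphs of these solutions fill an open set ${\cal U}_\sigma\subset T^*\R^n$.

\begin{lemma}\label{tori}
For small $\epsilon$ there are coordinates $(\phi,h)\in\R^n\times W$ on ${\cal U}_\sigma$, with $\phi-\theta$ periodic, in which the flow of $\cH$ is $\dot h=0$, $\dot\phi=\omega^\sigma(h)$. Each map $\omega^\sigma$ is a local diffeomorphism. For each $h\in W$ the $2^n$ vectors $\omega^\sigma(h)$ span $\R^n$.
\end{lemma}

\begin{proof}
The graphs are Lagrangian, because the $\cK_k$ commute. Hence $P^\sigma=I+\partial_\theta s$, where $I_k=\sigma_k\sqrt{h_k}+O(\epsilon)$ is independent of $\theta$, and $s=O(\epsilon)$ is periodic with mean zero. Use $I$ as the parameter in place of $h$. The generating function $I\cdot\theta+s$ gives canonical coordinates $I$ and $\phi=\theta+\partial_Is$. In them
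\[
\omega_k^\sigma=\partial\cH/\partial I_k=2c_k\sigma_k\sqrt{h_k}+O(\epsilon).
\]
All estimates hold with derivatives, uniformly on $\overline W$, and the assertions follow.
\end{proof}

In the flat case the families ${\cal U}_\sigma$ are distinguished by the symmetries $P_k$. For $\epsilon\ne0$ they are joined to one another across folds, which we now describe.

Fix $k$, and for $j\ne k$ fix signs $\sigma_j$ and numbers $h_j$ in a compact subset of $(0,\infty)$. If $\epsilon$ is small enough, the equations $\cK_j=h_j$, $j\ne k$, determine $P_j=\sigma_j\sqrt{h_j}+O(\epsilon)$ as analytic functions of $\theta$ and $s=P_k\in[-2,2]$. On this set $\cK_k$ is a function $\kappa(\theta,s)=s^2+O(\epsilon)$ with $\kappa_{ss}>0$. It has a unique minimum point $s_0(\theta)=O(\epsilon)$, and the minimum value $\rho_k(\theta)$ is analytic.

\begin{lemma}\label{fold}
Uniformly in $\theta$ and the $h_j$,
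\begin{gather*}
\rho_k=-2\epsilon\,\sigma_{k-1}\sigma_{k+1}\sqrt{h_{k-1}h_{k+1}}\,\cos\theta_k+O(\epsilon^2),\qquad 1<k<n,\\
\rho_1=-\epsilon^2h_2\cos^2\theta_1+O(\epsilon^3),\qquad
\rho_n=-\epsilon^2h_{n-1}\cos^2\theta_n+O(\epsilon^3).
\end{gather*}
In particular, if $\epsilon>0$ is small enough, no $\rho_k$ is constant in $\theta$.
\end{lemma}

\begin{proof}
For $1<k<n$ substitute $P_k=s_0=O(\epsilon)$ in \eqref{K1}. For $k=1$, formula \eqref{K} shows that $\cK_1$ is divisible by $P_1=-p_0$. Hence the remainder in \eqref{K1} is $O(\epsilon^2|s|)$, and for $s=O(\epsilon)$ we have
\[
\kappa=s^2+2\epsilon s\,\sigma_2\sqrt{h_2}\cos\theta_1+O(\epsilon^3).
\]
Minimizing in $s$ gives $\rho_1$. The case $k=n$ is the same, since $\cK_n$ is divisible by $P_n=p_n$.
\end{proof}

\section{Structure of the symmetry algebra}

\begin{theorem}\label{alg}
Let $n\ge2$. For small $\epsilon$, every symmetry of $\cH$, of any order and on any connected open subset of $T^n$, is a polynomial in $\cK_1,\dots,\cK_n$ with constant coefficients. In particular there is no nonzero local Killing vector.
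\end{theorem}

\begin{proof}
By Section~\ref{back} it is enough to treat the spaces $V_d$. Their elements are analytic, so an identity that holds on an open subset of $T^*\R^n$ holds everywhere.

\emph{Step 1. A common eigenvector of the translations is periodic and commutes with $\cK$.}
Let $0\neq\cL\in V_d$ satisfy $\cL(\theta+2\pi m,P)=e^{2\pi i\mu\cdot m}\cL(\theta,P)$ for all $m\in\Z^n$, where $\mu\in\C^n$. On ${\cal U}_\sigma$ we can expand
\[
\cL=\sum_{\nu\in\Z^n}f_\nu(h)\,e^{i(\mu+\nu)\cdot\phi}.
\]
The condition $\{\cL,\cH\}=0$ reads $f_\nu(h)\,(\mu+\nu)\cdot\omega^\sigma(h)=0$. If $\mu+\nu\ne0$, then by Lemma~\ref{tori} the second factor vanishes only on a nowhere dense set, so $f_\nu=0$. Since $\cL\ne0$, we conclude that $\mu\in\Z^n$ and that $\cL=g_\sigma(h)$ on ${\cal U}_\sigma$, for some function $g_\sigma$. Consequently $\{\cL,\cK_k\}=0$ everywhere.

\emph{Step 2. The function $g_\sigma$ does not depend on $\sigma$.}
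Let $h\in W$, and let $\sigma,\sigma'$ differ only in position $k$. Consider the fold determined by the $h_j$ and $\sigma_j$ with $j\ne k$. By Lemma~\ref{fold} there is a point $\theta^*$ at which $d\rho_k\ne0$. At $(\theta^*,s_0(\theta^*))$ we have $d\kappa=d\rho_k\neq0$, so $d\cK_1,\dots,d\cK_n$ are independent at the corresponding point of phase space. Near that point the Hamiltonian vector fields of the $\cK_j$ span the tangent spaces to the level sets of $\cK$. Hence $\cL$ is locally a function of $\cK$.

Now keep $\theta=\theta^*$ and use the analytic coordinate
\[
y={\rm sign}(s-s_0)\sqrt{\kappa-\rho_k}
\]
on the segment $|s|\le2$. The restriction of $\cL$ is analytic in $y$, and it is even near $y=0$. It is therefore even on the largest symmetric interval of definition. Since $\kappa(\theta^*,\pm2)=4+O(\epsilon)$, this interval contains the two points where $\kappa=h_k$. These points are $P^\sigma(\theta^*,h)$ and $P^{\sigma'}(\theta^*,h)$, so $g_\sigma(h)=g_{\sigma'}(h)$. Changing one sign at a time, we find that all the $g_\sigma$ equal one function $g$.

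\emph{Step 3. The function $g$ is a polynomial.}
Fix $\theta$. The $n$ quadratic forms $\cK_k$ have no nontrivial common zero, so $\C[P]$ is a free module of rank $2^n$ over $\C[\cK]$. The trace of multiplication by $\cL$ is a polynomial $\tau(\cK)$. For $h\in W$ the fibre $\cK=h$ consists of the $2^n$ distinct points $P^\sigma(\theta,h)$, whence $\tau(h)=\sum_\sigma g_\sigma(h)=2^ng(h)$. Thus $\cL=2^{-n}\tau(\cK)$ on ${\cal U}_\sigma$, and so everywhere. In particular, all periodic symmetries are polynomials in $\cK$.

\emph{Step 4. Every element of $V_d$ is periodic.}
By Step 1 the commuting translations act unipotently on $V_d$. Let $V_d^0$ be the subspace of periodic elements. If $V_d^0\neq V_d$, there is a nonzero fixed vector in $V_d/V_d^0$. By Step 3 it is represented by some $\cL\notin V_d^0$ with
\[
\cL(\theta+2\pi e_k,P)-\cL(\theta,P)=2\pi G_k(\cK),\qquad k=1,\dots,n,
\]
where the $G_k$ are polynomials. On ${\cal U}_\sigma$ the function $\cL-\phi\cdot G(h)$ is periodic in $\phi$. Averaging $\{\cL,\cH\}=0$ over $\phi$ gives $\omega^\sigma(h)\cdot G(h)=0$. This holds for every $\sigma$ with the same vector $G(h)$, so $G=0$ by Lemma~\ref{tori}. Then $\cL\in V_d^0$, a contradiction.
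\end{proof}

\section{Structure of the second order symmetries}

In this section $n\ge3$. By Theorem~\ref{alg} the local second order symmetries are exactly the linear combinations of the $\cK_k$. We use $\cH$ to regard them as self-adjoint operators on each cotangent space.

\begin{theorem}\label{irr}
For small $\epsilon$ and for all $\theta$ outside a proper analytic subset of $T^n$, the operators $\cK_1,\dots,\cK_n$ have no common invariant subspace other than $0$ and the whole space.
\end{theorem}

\begin{proof}
The conclusion holds at $\theta$ precisely when every self-adjoint operator that commutes with all the $\cK_k$ is scalar. This says that a linear system with analytic coefficients has the greatest possible rank, so it suffices to treat one point. We take $\theta_1=\dots=\theta_n=\pi/4$.

Suppose the conclusion fails there along a sequence $\epsilon\to0$. Reflection in an invariant subspace is an involution $R\ne\pm1$ that preserves each form $\cK_k$. These involutions preserve $\cH$, so we may assume that they converge. The limit preserves each $P_k^2$, and is therefore ${\rm diag}(s_1,\dots,s_n)$ with $s_k=\pm1$. The $s_k$ are not all equal, because $|{\rm tr}\,R|\le n-2$. We derive a contradiction by showing that
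\begin{equation}\label{signs}
s_{k-1}=s_{k+1}\quad(1<k<n),\qquad s_2=s_3 .
\end{equation}

The vector $v_k=\frac12(1+s_kR)e_k$ tends to $e_k$ and satisfies $Rv_k=s_kv_k$. If $s_j\ne s_l$, then $v_j$ and $v_l$ are orthogonal for all the bilinear forms $\cK_m$. Taking $m=j$ we find $P_j(v_l)=O(\epsilon)$. Now suppose $s_{k-1}\ne s_{k+1}$. Then $s_k$ differs from one of the two. Hence one of $P_k(v_{k-1})$, $P_k(v_{k+1})$ is $O(\epsilon)$, while the other tends to zero. By \eqref{K1},
\[
0=\cK_k(v_{k-1},v_{k+1})=-\epsilon\cos\theta_k+o(\epsilon),
\]
which is impossible. This proves the first part of \eqref{signs}.

For the second part, let $R$ act on linear forms. It preserves $\cF_0=p_0\ell_0$ and $\cF_1=p_1\ell_1$, and hence the spaces $U_j={\rm span}(p_j,\ell_j)$, $j=0,1$. At our point $m_{01}=m_{12}=\sqrt2\,\epsilon+O(\epsilon^2)$, and $m_{0l}=O(\epsilon^3)$ for $l\ge2$ because $\cos(\theta_1+\theta_2)=0$. Thus \eqref{F} gives
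\begin{gather*}
p_0=-P_1,\qquad \ell_0=P_1-m_{01}(P_1-P_2)+O(\epsilon^3),\\
p_1=P_1-P_2,\qquad \ell_1=(1-m_{01})(P_1+P_2)+m_{01}P_3+O(\epsilon^2).
\end{gather*}
In particular $U_0$ has a basis $P_1$, $P_2+O(\epsilon^2)$.

The form $\eta=\frac14(1+s_2R)(\ell_1-p_1)$ lies in $U_1$, satisfies $R\eta=s_2\eta$, and tends to $P_2$. Hence $\eta=\alpha p_1+\beta\ell_1$ with $\alpha\to-\frac12$ and $\beta\to\frac12$. It follows that
\[
\eta\equiv\epsilon\zeta \pmod{U_0},\qquad \zeta=P_3/\sqrt2+o(1).
\]
Applying $R-s_2$ we get $(R-s_2)\zeta\in U_0$. In the limit this says that $(s_3-s_2)P_3$ lies in the span of $P_1$ and $P_2$. So $s_2=s_3$.
\end{proof}

This already excludes St\"ackel form. Block separation needs a further argument, since \eqref{block} accounts for only $m$ of the $n$ symmetries.

\begin{theorem}\label{noblock}
For small $\epsilon$, $\cH$ is not block separable on any open set.
\end{theorem}

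\begin{proof}
Suppose \eqref{block} holds on a ball, and let $R$ reverse the momenta of the first group. It is a fibrewise linear involution, different from $\pm1$, that preserves each $\cL_a$. Write $X_f$ for the Hamiltonian vector field of $f$, and set
\[
Y_r=\sum_aS_{ra}X_{\cL_a}=X_{\cH_r}-\sum_a\cL_aX_{S_{ra}}.
\]
The last expression shows that $R_*Y_1=-Y_1$ and $R_*Y_r=Y_r$ for $r>1$. By Theorem~\ref{alg} the $\cL_a$ commute with $\cK_k$, so all the $Y_r$ annihilate $\cK_k$. They then annihilate $\cK_k\circ R$ as well. Since $X_\cH$ lies in their span, $\cK_k\circ R$ is a symmetry. Using Theorem~\ref{alg} again, we have
\[
\cK\circ R=T\cK
\]
for a constant matrix $T$ with $T^2=1$. By Theorem~\ref{irr}, $T\neq1$.

Two $n$-tuples of real self-adjoint operators are orthogonally equivalent if and only if the traces of all corresponding products agree \cite{Pro}. For $\cK$ and $T\cK$ these analytic identities hold on a ball, and hence on the whole torus. Therefore the cone $C(\theta)=\cK(\theta,\R^n)$ satisfies
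\begin{equation}\label{cone}
TC(\theta)=C(\theta)\qquad\mbox{for every }\theta .
\end{equation}

Suppose this happens along a sequence $\epsilon\to0$. The maps $R$ preserve $\cH$, so the matrices $T$ are bounded, and we may assume $T\to T_0$. The limit is an involution, different from $1$, that preserves the positive orthant. A positive diagonal involution is the identity, so $T_0$ interchanges two distinct faces $h_k=0$ and $h_l=0$ of the orthant. We choose the labels so that $1<k<n$ unless $\{k,l\}=\{1,n\}$. Set $\delta=\epsilon$ in the first case and $\delta=\epsilon^2$ in the second.

Near an interior point of the face $h_j=0$, the cone $C(\theta)$ is given by $h_j\ge\min_\sigma\rho_j(\theta)$, in the notation of Lemma~\ref{fold}. Let $\theta=(\pi/2,\dots,\pi/2)$, and let $\theta'$ be obtained by changing $\theta_k$ to $0$. The lemma gives two facts.
\begin{itemize}
\item There are points $h\in C(\theta')$, converging to an interior point of the face $h_k=0$, whose distance from $C(\theta)$ is at least a fixed positive multiple of $\delta$.
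\item Near an interior point of the face $h_l=0$, every point of $C(\theta')$ is within $o(\delta)$ of $C(\theta)$, because $\cos\theta_l=\cos\theta_l'=0$.
\end{itemize}
By \eqref{cone} the second fact applies to $Th$. Applying $T$ once more, we see that $h$ is within $o(\delta)$ of $C(\theta)$. This contradicts the first fact.
\end{proof}

Combining Theorems~\ref{inv}, \ref{alg} and \ref{noblock} with Section~\ref{back}, we obtain the main result.

\begin{theorem}\label{main}
Let $n\ge3$ and $c_1,\dots,c_n>0$. There is an $\epsilon_0>0$ such that \eqref{K} and \eqref{H} define an analytic family of Riemannian metrics on $T^n$ for $0\le\epsilon<\epsilon_0$, flat at $\epsilon=0$. For $0<\epsilon<\epsilon_0$ these metrics have the following properties.
\begin{enumerate}
\item The geodesic flow is integrable, with the commuting second order symmetries $\cK_1,\dots,\cK_n$.
\item These symmetries freely generate the algebra of Killing tensors on every connected open set.
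\item On no open set does the Hamilton--Jacobi equation separate, whether in orthogonal coordinates, in nonorthogonal coordinates or in blocks.
\end{enumerate}
\end{theorem}

\begin{corollary}
For $n\ge3$, every flat metric on $T^n$ is a $C^\infty$ limit of analytic, second order integrable metrics that are nowhere separable and have no local Killing vectors.
\end{corollary}

\begin{proof}
Flat metrics with rational Gram matrix are dense among flat metrics. Such a matrix has an orthogonal basis of rational vectors, which we can scale so that the lattice they generate contains $\Z^n$. The torus is then a finite cover of a rectangular torus. Pull back the metrics of Theorem~\ref{main} and let $\epsilon\to0$.
\end{proof}

\section{The quantum systems}

Let ${\mathfrak g}\cong sl(2,\R)^{n+1}$ be spanned by the vector fields $\partial_{q_j}$, $\cos q_j\,\partial_{q_j}$ and $\sin q_j\,\partial_{q_j}$. For real $t$, the functions $a(t)$, ${\rm Re}\,b(t)$ and ${\rm Im}\,b(t)$ are the symbols of elements $A,B,C$ of ${\mathfrak g}$. In the enveloping algebra we set $D(t)=tA^2-B^2-C^2$.

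The proof of \eqref{comm} used only the relations \eqref{sl2}, so $Z=[D(t),D(s)]$ has order at most two. The antiautomorphism $X\mapsto-X$ fixes $D(t)$ and $D(s)$, and so it changes the sign of $Z$. Hence $Z\in{\mathfrak g}$. Moreover $Z$ is invariant under the common rotations and under the reflection $q\mapsto-q$. The only such element of ${\mathfrak g}$ is $0$.

Now represent each $X\in{\mathfrak g}$ by the operator $X+\frac12{\rm div}X$. The $D(t)$ become commuting, real, formally self-adjoint operators. They act on rotation invariant functions, that is, on functions on $T^n$, and their principal parts $\Delta(t)$ span the same space as the $\cK_k$. An operator of this kind with principal part $\cH$ has the form $\sum\partial_jg^{jk}\partial_k+U$. Conjugation by a power of $\det g$ turns it into the Laplace--Beltrami operator $\nabla_g^2$ plus a potential. We have proved the following.

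\begin{theorem}
For each metric $g$ of Theorem~\ref{main} there is a real analytic function $V$ on $T^n$ such that $\nabla_g^2+V$ belongs to a commuting family of $n$ second order operators whose principal parts span the same space as $\cK_1,\dots,\cK_n$.
\end{theorem}

\section{Discussion and outlook}

Together with the classical theory on surfaces, Theorem~\ref{main} shows that second order integrability of a Riemannian $n$-torus implies local separability only for $n\le2$. The reason for the change can be seen in \eqref{K1}. On the resonance $P_k=0$, the first order perturbation of $\cK_k$ is proportional to $P_{k-1}P_{k+1}\cos\theta_k$. In a St\"ackel deformation of the flat system it would be a combination of squares of momenta. A mixed term needs two momenta besides $P_k$, so it first appears in dimension three. Our argument says nothing about the two-dimensional conjecture for symmetries of higher order.

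The construction of Section~\ref{gen} works for arbitrary distinct radii, but we have proved nonseparability only near the flat limit. It would be useful to extend Theorems~\ref{alg} and~\ref{noblock} to all radii and to describe the singular fibres of $\cK$. A classification of second order integrable metrics on $T^n$ remains open, and it will have to include these systems along with those of St\"ackel.

\end{document}
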